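# Touch and Go: A Short Proof of Bounded Time Envy-Free Cake Cutting with Free Disposal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cake is to be shared among $n$ agents. Each must receive one interval, and part of the cake may be thrown away. Segal-Halevi, Hassidim and Aumann proved that $2^{n-1}-1$ cuts and $O(n2^n)$ queries suffice for an envy-free division in which every agent receives value at least $1/2^{n-1}$. We give a self-contained proof, with the same bounds, in two short lemmas. It rests on one induction hypothesis: $k$ agents can be served while cutting or giving away at most $2^{k-1}$ of the existing pieces. It needs no preference graph, no matching theorem and no assumption about ties. The same count replaces the computer-generated proof of their four-agent theorem, which has 24 cases, by three cases checked by hand.

## 1. Introduction

In cake cutting, a divisible resource is shared among agents who disagree about the values of its parts. A division is *envy-free* if nobody values another agent's share above her own. It is *connected* if every share is an interval.

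The whole cake always has a connected envy-free division [Stromquist 1980]. For three or more agents, however, no finite algorithm that learns the valuations through queries can always find one [Stromquist 2008]. Segal-Halevi, Hassidim and Aumann [2016], henceforth SHA, overcame this obstacle by allowing *free disposal*: some cake may stay unallocated, provided that every agent is guaranteed a positive value.

Their algorithm is short, but its proof takes eight lemmas, two auxiliary assumptions, Hall's theorem and a cited algorithm for cutting sticks. This paper shows that a direct count is enough.

### 1.1 Results

We prove the main theorem of SHA (their Theorem 1) with an explicit query bound.

**Theorem 1 (Section 4).** *For any $n$ agents, a connected envy-free allocation of part of the cake, in which each agent values her share at $1/2^{n-1}$ or more, can be found with at most $2^{n-1}-1$ cuts and $n2^{n-1}$ queries.*

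We cut the cake as SHA do. The simplification is in the analysis.

SHA count the pieces that later agents *cut*, and conclude that every agent but the last keeps two favourite pieces. This alone does not yield an allocation, since three agents might have the same two favourites. Most of their proof is spent excluding such conflicts.

We count the pieces that later agents *cut or take*, and call these pieces *touched*. An untouched favourite can be handed to its agent at once, so no matching problem remains. Table I compares the two proofs.

| Task | SHA, Sections 3 and 4 | This paper |
|---|---|---|
| Creating equal favourites | Cited stick-division algorithm | Lemma 1, proved here |
| Ties between pieces | An assumption and a simulation lemma | Not needed |
| Trimmings that become favourites | A second assumption and simulation lemma | Not needed |
| Matching agents to pieces | Preference graph, Hall's theorem, two further lemmas | Not needed |
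| Passing to $n$ agents | Induction based on the matching lemmas | Lemma 2 |
| Value guarantee | Pigeonhole principle | Pigeonhole principle |

*Table I. Ingredients of the two proofs of Theorem 1.*

As a further application we prove Theorem 3 of SHA, whose query bound is 65. The proof of Theorem 1 does not depend on it.

**Theorem 2 (Section 5).** *For four agents, a connected envy-free allocation of part of the cake, in which each agent values her share at $1/7$ or more, can be found with at most 6 cuts and 29 queries.*

### 1.2 Related work

#### 1.2.1 Earlier cake-cutting algorithms

The moves of our algorithm are all known. The rule that an agent takes a piece she trimmed, if one is available, comes from the three-agent procedure of Selfridge and Conway (see Brams and Taylor [1996]).

Brams and Taylor [1995; 1996, Chapter 7] extended trimming to $n$ agents. The agents create ties among $2^{n-2}+1,\dots,5,3,2$ pieces, enough to outlast the trims and choices of those who follow, and then choose in reverse order. Our count builds on this idea. One round of their procedure does not guarantee every agent a positive value.

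SHA obtained that guarantee by keeping the trimmings available and allowing a piece to be cut several times, through an operation called Equalize. The closing pigeonhole argument is theirs, and they also remark that the agents can choose in reverse order.

Our contributions are the induction of Lemma 2, which verifies the cutting and the choosing together for arbitrary valuations, and the proof of Lemma 3.

#### 1.2.2 Stick division

Reitzig and Wild [2017] solved the problem underlying Equalize by selecting a quotient of a given rank, and related it to Jefferson's method of apportionment. Lemma 1 is their construction. We include a proof, which is short because we count only cuts and queries.

#### 1.2.3 Later cake-cutting algorithms

Aziz and Mackenzie [2016] obtain connected pieces of value $1/(3n)$ with $n^{O(n)}$ queries, using their trimming routine SubCore. This value exceeds $1/2^{n-1}$ when $n\ge5$.

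Recent protocols for dividing the entire cake into disconnected shares contain other trimming routines. Ye and Bai [2026] use a variant of SubCore in a protocol with $n^{O(1)}2^n$ queries. Psomas [2026] searches over all orders of agents and pieces, and proves success by envy-cycle elimination and compactness. Aziz [2026] trims with $O(n^5\log n)$ queries by filtering candidate assignments with medians and matching tests.

These routines solve a harder problem than ours, since they need only about $n$ initial pieces. Their proofs are longer, and a further step is needed to guarantee every agent a valuable interval.

### 1.3 Paper structure

Section 2 fixes the model and Section 3 introduces the tools. Theorems 1 and 2 are proved in Sections 4 and 5.

## 2. Model and Notation

The cake is $[0,1]$. Agent $A_i$ has a non-atomic probability measure $V_i$ on it. Single points have no value, so we ignore shared endpoints of intervals.

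A connected allocation consists of disjoint intervals $X_1,\dots,X_n$, which need not cover the cake. It is envy-free if $V_i(X_i)\ge V_i(X_j)$ for all $i,j$.

We use the queries of Robertson and Webb [1998]:

- An *eval* query returns $V_i(I)$ for a given interval $I$.
- A *mark* query, given $I=[a,b]$ and $0\le t\le V_i(I)$, returns a point $x\in I$ with $V_i([a,x])=t$.

If marks are specified by $a$ and $t$ alone, an answer beyond $b$ can be replaced by $b$.

## 3. Tools

### 3.1 The table

A *table* is a partition of the cake into finitely many intervals, called *pieces*. A cut splits one piece into two. A piece is *best* for an agent if no piece on the table is worth more to her. A part is never worth more than the whole, so **a best piece stays best as long as it is not cut.**

To *serve* a group of agents is to make some cuts and then give the agents distinct pieces, each best for its recipient on the final table. A piece of the starting table is *touched* if it is cut or given away.

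### 3.2 The Slice operation

**Lemma 1.** *Given a table with $m$ pieces, an agent and an integer $q\ge1$, we can make at most $q$ cuts after which the agent has $q+1$ distinct best pieces: $q$ "slices" and one "spare". Only pieces that contain a slice are cut. This takes $m$ eval queries and $q$ mark queries.*

*Proof.* Let $V$ be the agent's measure, and evaluate every piece. List the positive numbers $V(P)/j$, for all pieces $P$ and $j=1,2,\dots$, in non-increasing order, with ties ordered arbitrarily. Let $t$ be entry number $q+1$, and let $P^*$ be the piece it comes from.

Let $a_P$ be the number of entries from $P$ among the first $q$. These entries are $V(P)/1,\dots,V(P)/a_P$, so
$$a_P\,t\;\le\;V(P)\;\le\;(a_P+1)\,t,$$
with equality on the right for $P=P^*$.

From the left end of each $P$, cut $a_P$ consecutive slices of value $t$. This makes $q$ slices. The rest of each $P$ is worth at most $t$. The rest of $P^*$ is worth exactly $t$, and it is the spare. ∎

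We call this operation $\mathrm{Slice}(q)$. For example, take $q=2$ and pieces worth $0.6$, $0.25$ and $0.15$. The list begins $0.6,\ 0.3,\ 0.25$. Two slices worth $0.25$ are cut from the first piece, and the second piece is the spare.

## 4. Connected Pieces and $n$ Agents

> **Algorithm 1.** $\mathrm{Serve}(A_1,\dots,A_k)$
>
> If $k=1$, the agent evaluates the pieces and takes a best one. Otherwise:
>
> 1. $A_1$ performs $\mathrm{Slice}(2^{k-2})$.
> 2. Run $\mathrm{Serve}(A_2,\dots,A_k)$ on the resulting table.
> 3. $A_1$ takes one of her slices that step 2 did not touch. If there is none, she takes her spare.

**Lemma 2.** *From any table, Algorithm 1 serves $k$ agents with at most $2^{k-1}-1$ cuts, and touches at most $2^{k-1}$ of the starting pieces.*

*Proof.* The case $k=1$ is clear. Let $k\ge2$ and $q=2^{k-2}$. By induction, step 2 serves $A_2,\dots,A_k$ with at most $q-1$ cuts, and touches at most $q$ pieces of the table left by step 1. So there are at most $2q-1$ cuts in all.

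At most $q$ starting pieces contain a slice of $A_1$. Step 1 leaves the other starting pieces whole, and it suffices to show that $A_1$ is served and at most $q$ of these others are touched.

- *Step 2 leaves some slice untouched.* Then $A_1$ takes such a slice. The other starting pieces can be touched only in step 2, so at most $q$ of them are.
- *Step 2 touches all $q$ slices.* Then it touches nothing else, so the spare is untouched and $A_1$ takes it. Among the other starting pieces only the spare can be touched, and $1\le q$.

In both cases the piece taken by $A_1$ was neither cut nor given away in step 2. It is therefore still best for her and belongs to nobody else. ∎

*Proof of Theorem 1.* Run Algorithm 1 with all $n$ agents on the uncut cake. By Lemma 2 it makes at most $2^{n-1}-1$ cuts and gives the agents distinct intervals. Each agent holds a best piece, so there is no envy. The final table has at most $2^{n-1}$ pieces, whose values to any agent sum to 1. Hence her best piece is worth at least $1/2^{n-1}$.

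An agent who performs $\mathrm{Slice}(q)$ on $m$ pieces answers $m+q$ queries. Here $m-1$ is at most the number of earlier slices, so
$$m+q\le 1+(2^{n-2}+\dots+2+1)=2^{n-1}.$$
The last agent evaluates at most $2^{n-1}$ pieces, and step 3 needs no queries. The total is at most $n2^{n-1}$. ∎

**Remark.** An agent may have additional best pieces, a slice may be an entire piece, and one agent's trimming may be best for another. The proof covers all these situations as written.

## 5. Connected Pieces and 4 Agents

For three agents, Lemma 2 allows four touched pieces. Choosing who slices first reduces this to three. We use the same four options as Algorithm 3 of SHA, together with their idea of comparing two agents' marks on one piece.

We need the following fact, which is the case $k=2$ of the proof of Lemma 2.

> (∗) In $\mathrm{Serve}(\text{Carl},\text{Dana})$, Carl can cut his slice from any best piece $R$, by placing its value first in his list. The call then touches at most one piece other than $R$.

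**Lemma 3.** *From any table, three agents can be served with at most 3 cuts, touching at most 3 of the starting pieces.*

*Proof.* Call the agents Bob, Carl and Dana. Let $P_B$ and $Q_B$ be the pieces that supply the first and second entries of Bob's list in Lemma 1. Define $P_C$ and $Q_C$ likewise for Carl. Under $\mathrm{Slice}(2)$, Bob's slices come from $P_B$ and $Q_B$. Under $\mathrm{Slice}(1)$, if $P_B\ne Q_B$, his slice comes from $P_B$ and his spare is $Q_B$.

In each case below we may first exchange the names of Bob and Carl. Then Bob slices, we run $\mathrm{Serve}(\text{Carl},\text{Dana})$, and Bob chooses as in step 3. This makes at most 3 cuts. When Bob uses $\mathrm{Slice}(2)$ it is a run of Algorithm 1, so only the number of touched pieces needs checking.

*Case 1: $P_B=Q_B$ or $P_C=Q_C$.* Say $P_B=Q_B$. Bob performs $\mathrm{Slice}(2)$. His slices lie in one starting piece, so the count in Lemma 2 gives at most $1+2$ touched pieces.

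*Case 2: $\{P_B,Q_B\}=\{P_C,Q_C\}=\{P,Q\}$ with $P\ne Q$.* Both agents mark their slices for $\mathrm{Slice}(2)$. Their slices in $P$ have the same left end, so we may assume that Bob's contains Carl's. Make Bob's cuts only.

To Carl, Bob's slice in $P$ is worth at least as much as his own marked slice, and hence at least as much as every piece outside $P\cup Q$. So Carl has a best piece $R$ inside $P$ or $Q$. Apply (∗) with this $R$.

If Bob ends with a slice, at most one piece outside $P\cup Q$ is touched. Otherwise Carl and Dana touched only Bob's two slices, and the only further touched piece is his spare.

*Case 3: neither of the above.* Bob will perform $\mathrm{Slice}(1)$. We choose the names so that Carl then has a best piece $R$ other than Bob's slice and Bob's spare $Q_B$.

- If $P_B\ne P_C$, then $P_C=Q_B$ and $P_B=Q_C$ cannot both hold. Say $P_C\ne Q_B$, and take $R=P_C$.
- If $P_B=P_C$, then $Q_B\ne Q_C$. Both agents mark their slice for $\mathrm{Slice}(1)$, and we may assume that Bob's is contained in Carl's. Carl then values the uncut piece $Q_C$ at least as much as Bob's slice and at least as much as $Q_B$. So a suitable $R$ exists.

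By (∗), Carl and Dana leave Bob's slice or his spare untouched, so Bob is served. If he takes the slice, the touched starting pieces are $P_B$ and at most two others. If he takes the spare, his slice was the one piece besides $R$ that Carl and Dana touched. Then only $P_B$, $Q_B$ and the starting piece containing $R$ are touched. ∎

*Proof of Theorem 2.* The fourth agent, Alice, cuts the cake into four pieces of equal value to her. Serve the others by Lemma 3, and give Alice an untouched piece. There are at most 6 cuts, and everyone holds a best piece out of at most 7. So the allocation is envy-free and each share is worth at least $1/7$ to its owner.

Alice answers 3 mark queries. Bob and Carl first answer 4 eval queries and at most 2 mark queries each. The call $\mathrm{Serve}(\text{Carl},\text{Dana})$ starts with at most 6 pieces and uses at most $6+1+7$ queries. The total is at most $3+12+14=29$. ∎

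## 6. Future Work

Lemmas 2 and 3 serve $k\le3$ agents while touching at most $k$ pieces. This suggests the following question.

> Is there a comparably simple bounded algorithm that serves any $k$ agents with $O(k)$ cuts, touching at most $k$ pieces?

It would give a short proof of the $\Omega(1/n)$ value guarantee of Aziz and Mackenzie for connected pieces.
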